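\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\per}{\operatorname{per}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\HR}{\sqrt{\varrho}}
\newcommand{\oX}{\mathrm{X}}
\newcommand{\oY}{\mathrm{Y}}
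\newcommand{\oK}{\mathrm{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Qb}{Q^{\mathrm{bl}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OA}{\widetilde{\operatorname{OA}}(\bS^{\lambda})}
\newcommand{\CA}{\widetilde{\operatorname{CA}}(\bS^{\lambda})}

\begin{document}

\title{Koszul duality for graded gentle algebras via walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Qiu and Zhou showed that the Koszul functor of a homologically smooth graded gentle algebra acts on arcs by half rotation. We give a short direct proof. An arc and its half rotation are read off from a single walk in the blossoming quiver, and the theorem follows by cancelling two acyclic submodules.
\end{abstract}

\keywords{Graded gentle algebras, Koszul functor, half rotation, blossoming quiver}
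\maketitle

\section*{Introduction}

Derived categories of gentle algebras can be studied through curves on surfaces. Haiden--Katzarkov--Kontsevich \cite{HKK} obtained them as topological Fukaya categories. In this model, the string complexes of Bekkert--Merklen \cite{BM} become arcs and morphisms become intersections, cf.\ \cite{LP,OPS,QZZ}.

Koszul duality \cite{P,BGS,Ke} also has a place in this picture. The quadratic dual of a gentle algebra comes from the dual arc system on the same surface \cite{OPS,PPP2,BGO}. When the algebra is smooth and proper, it is therefore derived equivalent to its dual \cite[Prop.~4.4]{CJS}, see also \cite{HWY}. In \cite[App.~C]{OPS}, the Koszul functor is used to classify objects without the smoothness assumption. The effect of this functor on each arc was determined by Li--Qiu--Zhou \cite{LQZ}, and the purpose of this paper is to give a simpler proof of their theorem.

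Let $\bA$ be a full formal open arc system on a graded marked surface $\bS^\lambda$, with dual $\bA^*$. Graded open arcs $\sigma\in\OA$ give dg modules $\oX(\sigma)$ over the graded gentle algebra $\Lambda_{\bA}$, and graded closed arcs $\eta\in\CA$ give dg modules $\oY(\eta)$ over $\Lambda_{\bA^*}$. Write $\HR$ for the half rotation, $\oK_{\bA}\colon\per\Lambda_{\bA}\to\per\Lambda_{\bA^*}$ for the Koszul functor and $\oK^{\bA}$ for a quasi-inverse.

\begin{thmA}[{\cite[Thm.~3.6]{LQZ}}; Theorem~\ref{thm:main}]
Every graded closed arc $\eta$ satisfies $\oK^{\bA}(\oY(\eta))\cong\oX(\HR(\eta))$ in $\per\Lambda_{\bA}$. In other words, the following square commutes up to isomorphism:
\[
\xymatrix@C=3pc{
\CA\ar[r]^{\oY}\ar[d]_{\HR}&\per\Lambda_{\bA^*}\ar[d]^{\oK^{\bA}}\\
\OA\ar[r]_{\oX}&\per\Lambda_{\bA}.}
\]
\end{thmA}

The proof in \cite{LQZ} starts from the basis of the morphism spaces between arc objects found in \cite{QZZ}. It then builds homotopy equivalences, case by case, to identify iterated cones with smoothings of arcs, and deduces that the model is compatible with a change to a strongly formal arc system. We need none of these results. We observe that halfway through the rotation the arc is a walk in the blossoming quiver, and that $\oX(\HR(\eta))$ and $\oY(\eta)$ come from cutting this walk in two ways. We factor out an acyclic submodule of the first module, apply $\oK_{\bA}$, and factor out another acyclic submodule. What remains is the second module. No morphisms between general arc objects are computed, no homotopies are constructed, and no signs have to be tracked. Beyond elementary surface topology, the only outside input is derived Morita theory, which shows that $\oK_{\bA}$ has a quasi-inverse.

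The tools are known ones. The blossoming quiver is due to \cite{PPP1,BDMTY}, and the tiling that places it on the surface is from \cite{PPP2}. Unlike the walks in those papers, ours may run through relations. Our formula for $\oK_{\bA}$ is the classical Koszul complex \cite{P,BGS}, which is explicit for monomial algebras \cite{GZ}. The first cancellation is a chain-level version of the computation of the cohomology of string complexes in \cite{Z,LZZ}; the related description of projective resolutions by moving endpoints appears in \cite{C,LZZ}. The second cancellation is Gaussian elimination.

As in \cite{LQZ}, combining Theorem~A with the intersection formula of \cite{QZZ} gives the following application. This is the only place where that formula is used.

\begin{thmB}[{\cite[Thm.~3.9]{LQZ}}; Theorem~\ref{thm:int}]
For $\sigma\in\OA$, $\eta\in\CA$ and $\rho\in\ZZ$,
\[
\Int^\rho(\sigma,\eta)=\dim\Hom_{\per\Lambda_{\bA}}\bigl(\oX(\sigma),\oK^{\bA}(\oY(\eta))[\rho]\bigr).
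\]
\end{thmB}

Section~\ref{sec:surface} sets up the surface, its tiling and the two algebras. Section~\ref{sec:walk} describes both string complexes by one walk. Section~\ref{sec:koszul} computes the Koszul functor and proves the two theorems.

\subsection*{Conventions}
We work over an arbitrary field. Paths are read from left to right, and maps are composed from right to left. A path $p$ has start $s(p)$, end $t(p)$ and length $\ell(p)$, and $1_i$ is the trivial path at $i$. Graded algebras carry the zero differential, and dg modules are right modules. A dg module over a path algebra with relations $B$ is \emph{free} on homogeneous generators $x$, each \emph{located} at a vertex $k$, if its underlying graded module is $\bigoplus_x xB$ with $xB$ a shifted copy of $1_kB$. Gradings of curves are omitted from the notation.

\section{Graded marked surfaces and their tilings}\label{sec:surface}

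Our setting is that of \cite{HKK,LQZ}. A \emph{graded marked surface} $\bS^\lambda$ is a compact oriented surface $\bS$ with non-empty boundary, a line field $\lambda$, and finite sets $\bM,\bY\subset\partial\bS$ of \emph{open} and \emph{closed} marked points. Both kinds occur on each boundary component, and they alternate.

A \emph{grading} of an immersed curve is a continuous choice of homotopy classes of paths, in the projectivized tangent spaces, from $\lambda$ to the tangent line. Suppose that graded curves $c_1,c_2$ cross at an interior point. Go from $\lambda$ to $c_1$ along the first grading, turn clockwise by less than $\pi$ to $c_2$, and return along the second grading. The number of clockwise half turns in this loop is the \emph{index} $\Ind(c_1,c_2)$. Directly from the definition,
\begin{equation}\label{eq:ind}
\Ind(c_1,c_2)+\Ind(c_2,c_1)=1,\qquad
\Ind(c_1,c_2)+\Ind(c_2,c_3)=\Ind(c_1,c_3),
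\end{equation}
where the second formula assumes that $c_2$ runs through the sectors swept out by turning clockwise from $c_1$ to $c_3$.

Every interior crossing is an \emph{oriented intersection} from $c_1$ to $c_2$. A common endpoint is one if a small arc $\alpha$ around it runs clockwise from $c_1$ to $c_2$. Its index is then $\Ind(c_1,\alpha)-\Ind(c_2,\alpha)$, for any grading of $\alpha$. For curves in minimal position, $\Int^\rho(c_1,c_2)$ counts the oriented intersections from $c_1$ to $c_2$ of index $\rho$.

An \emph{open} (resp.\ \emph{closed}) \emph{arc} is a curve with endpoints in $\bM$ (resp.\ $\bY$) that is not null-homotopic. Arcs may cross themselves. As usual, we only use representatives whose lifts to the universal cover are embedded, so that gradings can be carried along homotopies. The homotopy classes of graded open and closed arcs form the sets $\OA$ and $\CA$.

\begin{definition}[{\cite[Def.~3.1]{LQZ}}]
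Orient $\partial\bS$ so that $\bS$ lies on its left. The \emph{half rotation} $\HR\colon\CA\to\OA$ slides both endpoints of an arc forward to the next marked points, carrying the grading along.
\end{definition}

Fix a \emph{full formal open arc system} $\bA=\{\gamma_1,\dots,\gamma_n\}$. It consists of simple, pairwise non-crossing graded open arcs that cut $\bS$ into polygons, each with exactly one closed marked point. Its \emph{dual} $\bA^*=\{\eta_1,\dots,\eta_n\}$ is the full formal closed arc system in which $\eta_i$ meets $\bA$ in a single point $Z_i\in\gamma_i$, with $\Ind(\gamma_i,\eta_i)=0$.

\begin{definition}\label{def:alg}
The quiver $Q$ has vertices $1,\dots,n$. It has an arrow $i\to j$ for each inner angle of an $\bA$-polygon that runs anticlockwise from $\gamma_i$ to $\gamma_j$. The degree of this arrow is the index of the corresponding oriented intersection from $\gamma_j$ to $\gamma_i$. The graded gentle algebra $\Lambda=\Lambda_{\bA}$ is the path algebra of $Q$ modulo the paths $ab$ such that $a$ and $b$ are adjacent angles of a polygon, that is, lie on the same side of $\gamma_{t(a)}$. The same rule applied to $\bA^*$ defines $\Lambda^!=\Lambda_{\bA^*}$.
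\end{definition}

In either algebra, a non-zero path is a sequence of consecutive angles at one boundary point. Hence both algebras are finite-dimensional.

\begin{construction}[cf.\ \cite{PPP2}]\label{con:tiles}
In each $\bA$-polygon, halves of the dual arcs join the closed marked point to the points $Z_i$ on the sides. So $\bA\cup\bA^*$ cuts $\bS$ into \emph{tiles}. These are quadrilaterals $Z_iMZ_jY$ and triangles $Z_iMY$ with the side $MY$ on $\partial\bS$, where $M\in\bM$ and $Y\in\bY$. In a quadrilateral, join $Z_i$ to $Z_j$. In a triangle, join $Z_i$ to the midpoint of $MY$, which we call a \emph{leaf}. Orient each of these edges so that $M$ is on its left and $Y$ is on its right. The result is the \emph{blossoming quiver} $\Qb$. The arrows in the quadrilaterals form $Q$. The construction has three immediate properties.
\begin{enumerate}
\item[(T1)] Each of the four quadrants at $Z_i$ carries one arrow. The arrow is outgoing in the two quadrants swept out by turning clockwise from $\gamma_i$ to $\eta_i$, and incoming in the other two.
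\item[(T2)] If a boundary segment runs forward from a closed to an open marked point, then its leaf is the end of its arrow.
\item[(T3)] $\bS$ deformation retracts onto $\Qb$, since the complement consists of one half-disc around each marked point.
\end{enumerate}
By (T1), the two arrows of a path $ab$ through $Z_i$ lie in adjacent quadrants. We call $ab$ \emph{permitted} if they lie on the same side of $\eta_i$, and \emph{forbidden} if they lie on the same side of $\gamma_i$. A path is permitted (resp.\ forbidden) if all its subpaths of length two are. Thus a permitted path turns around one open marked point, and a forbidden path turns around one closed marked point. An arrow ending at $Z_i$ has exactly one continuation of each kind in $\Qb$.
\end{construction}

By (T1) and \eqref{eq:ind}, a graded curve $c$ that crosses both $\gamma_i$ and $\eta_i$ at $Z_i$ satisfies
\begin{equation}\label{eq:quadrant}
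\Ind(\gamma_i,c)+\Ind(c,\eta_i)=
\begin{cases}
0&\text{if $c$ runs through the outgoing quadrants,}\\
1&\text{if $c$ runs through the incoming quadrants.}
\end{cases}
\end{equation}

The quadrilateral of an arrow $a\colon i\to j$ of $Q$ has an angle at $Y$, which is an arrow $a^*\colon j\to i$ of $\Lambda^!$. Put $(a_1\cdots a_l)^*=a_l^*\cdots a_1^*$ and $1_i^*=1_i$. The next lemma says that $\Lambda^!$ is the quadratic dual of $\Lambda$, cf.\ \cite{OPS,LQZ}.

\begin{lemma}\label{lem:dual}
The permitted paths of $Q$ form a basis of $\Lambda$. The elements $q^*$, for $q$ a forbidden path of $Q$, form a basis of $\Lambda^!$. Moreover, $|a|+|a^*|=1$ for every arrow $a$ of $Q$.
\end{lemma}

\begin{proof}
The first two claims restate Definition~\ref{def:alg}. For the last, let $c$ be a graded curve along $a\colon i\to j$. It can serve as the small arc both at $M$ and at $Y$, so
\[
|a|=\Ind(\gamma_j,c)-\Ind(\gamma_i,c),\qquad |a^*|=\Ind(c,\eta_j)-\Ind(c,\eta_i).
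\]
Add these equalities and apply \eqref{eq:quadrant}.
\end{proof}

\section{A walk model for string complexes}\label{sec:walk}

\subsection{String complexes}
We recall the maps $\oX$ and $\oY$ from \cite{QZZ} and \cite[Constr.~2.5]{LQZ}.

\begin{construction}\label{con:string}
Let $\sigma\in\OA$ be in minimal position with respect to $\bA^*$. The dg $\Lambda$-module $\oX(\sigma)$ is free with one generator $x_V$ for each crossing $V$ of $\sigma$ with some $\eta_k$. This generator is located at $k$ and has degree $-\Ind_V(\sigma,\eta_k)$.

The piece of $\sigma$ between two consecutive crossings lies in an $\bA^*$-polygon. Orient it, say from $V$ to $V'$, so that the open marked point of the polygon is on its left. The angles at this point through which the piece turns form a permitted path $p$, and the piece contributes the term $x_Vp$ to $dx_{V'}$. The differential has no other terms.

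For $\eta\in\CA$, the dg $\Lambda^!$-module $\oY(\eta)$ is defined by exchanging open and closed. The generator $y_W$ at a crossing $W$ of $\eta$ with $\gamma_k$ has degree $\Ind_W(\gamma_k,\eta)$. This is the same degree rule as before, because the dual of $\bA^*$ is the shift $\bA[1]$. In particular, $\oX(\gamma_i)=1_i\Lambda$ and $\oY(\eta_i)=1_i\Lambda^!$.
\end{construction}

\begin{remark}\label{rem:line}
The generators of a string complex form a line, in which each pair of neighbours is linked by exactly one term of the differential. Changing the signs of these terms gives an isomorphic module, as one sees by rescaling the generators one after another. Also, since $d$ has degree one, the degree of one generator determines the degrees of all the others.
\end{remark}

\subsection{The walk of an arc}
From now on we fix $\eta\in\CA$.

\begin{construction}\label{con:walk}
Stop the half rotation of $\eta$ halfway, when both endpoints are leaves. By (T3), the resulting curve is homotopic to a unique reduced walk $w$ in the underlying graph of $\Qb$. We regard $w$ as a line with oriented edges. Each edge $e$ is labelled by an arrow $a_e$ of $\Qb$, and each inner vertex $v$ lies over a vertex $k(v)$ of $Q$. By (T2),
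\begin{equation}\label{eq:ends}
\text{both end edges of $w$ point towards their leaves.}
\end{equation}
The remaining edges are called \emph{inner}; their labels are arrows of $Q$.

The two edges at an inner vertex lie in different quadrants. So the vertex is a \emph{source}, a \emph{sink}, or the middle of a path of length two. In the last case we call it \emph{permitted} or \emph{forbidden} according to that path, see Figure~\ref{fig:types}. By \eqref{eq:ends}, $w$ has a source. Put
\[
\cX=\{\text{sources, sinks, forbidden vertices}\},\quad
\cY=\{\text{sources, sinks, permitted vertices}\}.
\]
Cutting $w$ at $\cX$ gives permitted paths, the \emph{$\cX$-segments}. Cutting it at $\cY$ gives forbidden paths, the \emph{$\cY$-segments}. By \eqref{eq:ends}, every segment starts at an inner vertex. In each case two segments end at leaves. We call these \emph{outer} and the others \emph{inner}. A segment and the product of its labels are denoted by the same letter.
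\end{construction}

\begin{figure}[htpb]
\centering
\begin{tikzpicture}[scale=.72,>=stealth]
\foreach \x/\lab in {0/source,4.4/sink,8.8/permitted,13.2/forbidden}{
\begin{scope}[shift={(\x,0)}]
\draw[blue,thick] (0,-1.4)node{$\bullet$}--(0,1.4)node{$\bullet$};
\draw[red,thick] (-1.4,0)--(1.4,0);
\draw[red,thick,fill=white] (-1.4,0) circle (.09);
\draw[red,thick,fill=white] (1.4,0) circle (.09);
\node[blue] at (0,1.85){$\gamma_k$};
\node[red] at (1.4,-.45){$\eta_k$};
\node at (0,-2.05){\lab};
\end{scope}}
\draw[<->,thick] (-1,-1)--(1,1);
\begin{scope}[shift={(4.4,0)}]
\draw[->,thick] (-1,1)--(-.05,.05);
\draw[->,thick] (1,-1)--(.05,-.05);
\end{scope}
\begin{scope}[shift={(8.8,0)}]
\draw[->,thick] (-1,1)..controls(-.2,.2)and(.2,.2)..(1,1);
\end{scope}
\begin{scope}[shift={(13.2,0)}]
\draw[->,thick] (-1,1)..controls(-.2,.2)and(-.2,-.2)..(-1,-1);
\end{scope}
\end{tikzpicture}
\caption{The four types of inner vertices of a walk.}
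\label{fig:types}
\end{figure}

\begin{lemma}\label{lem:walk}
The module $\oX(\HR(\eta))$ is free on generators $x_v$, $v\in\cX$, and $\oY(\eta)$ is free on generators $y_v$, $v\in\cY$. Both $x_v$ and $y_v$ are located at $k(v)$, and
\begin{equation}\label{eq:XY}
dx_v=\sum_{p\colon u\to v}x_u\,p,\qquad\quad dy_u=\sum_{q\colon u\to v}y_v\,q^*.
\end{equation}
The first sum is over the $\cX$-segments ending at $v$, and the second is over the inner $\cY$-segments starting at $u$. If $v$ is a source, then $|x_v|=|y_v|$.
\end{lemma}

\begin{proof}
Smooth $w$ as in Figure~\ref{fig:types}. The resulting graded curve $c$ crosses $\bA^*$ exactly at the vertices in $\cX$, and crosses $\bA$ exactly at the vertices in $\cY$.

An inner $\cX$-segment $p$ lies in an $\bA^*$-polygon. It keeps the open marked point of the polygon on its left and turns monotonically through the angles of $p$. In particular, it joins two different sides of the polygon, so it forms no bigon with $\bA^*$. An outer $\cX$-segment ends on the boundary side of its polygon, and sliding its endpoint forward to the open marked point on that side does not affect the crossings. We thus obtain $\HR(\eta)$ in minimal position with respect to $\bA^*$, and Construction~\ref{con:string} gives the first formula.

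Sliding the endpoints backward instead gives $\eta$. The same argument applies to the $\cY$-segments, which have the closed marked point on their left when traversed in reverse. This gives the second formula. Finally, at a source $v$, formula \eqref{eq:quadrant} yields
\[
|x_v|=-\Ind(c,\eta_{k(v)})=\Ind(\gamma_{k(v)},c)=|y_v|.\qedhere
\]
\end{proof}

\section{The Koszul functor as a half rotation}\label{sec:koszul}

\subsection{The Koszul functor}
Let $S=S_1\oplus\dots\oplus S_n$ be the sum of the simple $\Lambda$-modules, placed in degree zero.

\begin{construction}\label{con:koszul}
Let $\bp S$ be the free dg $\Lambda$-module with one generator $s_q$ for each forbidden path $q$ of $Q$, including the trivial ones. The generator $s_q$ is located at $t(q)$ and has degree $-|q^*|$. The differential is given by
\[
ds_{1_i}=0,\qquad ds_{qa}=s_q\,a.
\]
The finite filtration by $\ell(q)$ shows that $\bp S$ is perfect and K-projective. The latter means that $\cHom_\Lambda(\bp S,-)$ preserves quasi-isomorphisms.

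The vectors $s_qp$, with $p$ permitted, form a basis of $\bp S$. Apart from the $s_{1_i}$, each of them occurs in exactly one pair
\[
s_{qa}\,p\overset{d}{\longmapsto}s_q\,ap\qquad(qa\text{ forbidden},\ ap\text{ permitted}).
\]
Hence the projection $\bp S\to S$ is a quasi-isomorphism. The paths $q$ starting at $i$ give a summand $\bp S_i$ that resolves $S_i$.

Fix any signs $\varepsilon_a=\pm1$, one for each arrow $a$ of $Q$. Define a $\Lambda$-linear endomorphism $f_a$ of $\bp S$, of degree $|a^*|$, by
\[
f_a(s_{aq})=\varepsilon_a(-1)^{|a^*|\ell(q)}s_q,
\]
and by zero on all other generators. Then $df_a=(-1)^{|a^*|}f_ad$, and $f_bf_a=0$ unless $ab$ is a forbidden path. So there is a homomorphism of dg algebras
\[
\theta\colon\Lambda^!\to\cHom_\Lambda(\bp S,\bp S)
\]
that sends $a^*$ to $f_a$ and $1_i$ to the projection onto $\bp S_i$. The \emph{Koszul functor} is
\[
\oK_{\bA}=\cHom_\Lambda(\bp S,-),
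\]
where $\Lambda^!$ acts by precomposition through $\theta$.
\end{construction}

\begin{remark}
This includes the functor defined in \cite[(3.2)]{LQZ}. The resolution of $S_i$ used there is $\oX(\HR(\eta_i))$, which is displayed in \cite[(3.1)]{LQZ} and equals $\bp S_i$. The action of $a^*$ is prescribed by \cite[Constr.~2.7]{LQZ}. Starting from their common endpoint, the arcs $\HR(\eta_{s(a)})$ and $\HR(\eta_{t(a)})$ share the crossings indexed by the forbidden paths $aq$ and $q$ respectively, in order of decreasing length. The morphism consists of the identity at the $m$-th shared crossing, multiplied by $(-1)^{|a^*|(m-1)}$. This is $f_a$ with $\varepsilon_a=(-1)^{|a^*|(l-1)}$, where $l$ is the length of the longest forbidden path of $Q$ beginning with $a$. The choice of the $\varepsilon_a$, like the sign convention for morphism complexes, affects only signs that play no role below.
\end{remark}

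\begin{lemma}\label{lem:K}
Let $N$ be a dg $\Lambda$-module with a basis of homogeneous vectors $m$, each lying in some $N1_k$. Then $\oK_{\bA}(N)$ is free over $\Lambda^!$ on generators $[m]$, located at $k$ and of degree $|m|$, with
\begin{equation}\label{eq:K}
d[m]=[dm]+\sum_{a\in Q_1}\pm[ma]\,a^*.
\end{equation}
Here $[-]$ is extended linearly. Moreover, $\oK_{\bA}$ induces a triangle equivalence $\per\Lambda\to\per\Lambda^!$.
\end{lemma}

\begin{proof}
Let $[m]\colon\bp S\to N$ send $s_{1_k}$ to $m$ and the other generators to zero. For a forbidden path $q$ ending at $k$, the map $[m]q^*$ sends $s_q$ to $\pm m$ and the other generators to zero. These maps form a basis of $\oK_{\bA}(N)$, which proves freeness by Lemma~\ref{lem:dual}. We have $d[m]=d\circ[m]-(-1)^{|m|}[m]\circ d$. The first term is $[dm]$. The map $[m]\circ d$ sends $s_a$ to $ma$ for each arrow $a$ starting at $k$, and kills the other generators. This proves \eqref{eq:K}.

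In particular, the composite
\[
\Lambda^!\overset{\theta}{\longrightarrow}\cHom_\Lambda(\bp S,\bp S)\longrightarrow\cHom_\Lambda(\bp S,S)=\oK_{\bA}(S)
\]
is an isomorphism. The second map is a quasi-isomorphism, and hence so is $\theta$. Derived Morita theory \cite{Ke} says that if $P$ is K-projective and $B\to\cHom_\Lambda(P,P)$ is a quasi-isomorphism of dg algebras, then $\cHom_\Lambda(P,-)$ induces a triangle equivalence $\thick(P)\to\per B$. Here $\thick(\bp S)=\per\Lambda$, because $\bp S$ is perfect and $\Lambda$ is a finite iterated extension of shifts of the $S_i$.
\end{proof}

\subsection{Two cancellations}
We keep the arc $\eta$ and its walk $w$. If an edge $e$ ends at a permitted or forbidden vertex, let $e^+$ be the edge leaving that vertex. For an inner edge $e$, put
\[
z_e=x_u\,p_e\in\oX(\HR(\eta)),
\]
where $u$ is the start of the $\cX$-segment containing $e$, and $p_e$ is the initial part of this segment up to and including $e$. For the two end edges, put $z_e=0$; terms involving these edges are to be omitted.

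\begin{lemma}\label{lem:N}
There is an acyclic dg submodule $L$ of $\oX(\HR(\eta))$ such that the quotient $N$ has a basis consisting of the $x_v$, $v\in\cX$, and the $z_e$, $e$ inner. In $N$ we have
\[
dx_v=\sum_{t(e)=v}z_e,\qquad dz_e=0,
\]
and the only non-zero products of a basis vector with an arrow are
\[
x_v\,a_e=z_e\quad\text{if $s(e)=v$},\qquad\quad z_e\,a_{e^+}=z_{e^+}\quad\text{if $t(e)$ is permitted}.
\]
\end{lemma}

\begin{proof}
A basis of $\oX(\HR(\eta))$ consists of the $x_v$ and the $x_vr$, where $r$ is a non-trivial permitted path of $Q$ starting at $k(v)$. Near $v\in\cX$, the two $\cX$-segments at $v$ lie on opposite sides of $\eta_{k(v)}$. We say that $x_vr$ \emph{belongs to} the one on whose side $r$ starts.

Let $p\colon u\to v$ be an $\cX$-segment. By (T1), each side of an arc of $\bA^*$ carries exactly one outgoing arrow. So $x_ur$ belongs to $p$ if and only if $r$ and $p$ have the same first arrow. For $p$ inner, $x_vr$ belongs to $p$ if and only if $pr$ is permitted. Since permitted continuations are unique, the vectors belonging to $p$ are
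\begin{enumerate}
\item[(a)] the $z_e$, for the inner edges $e$ of $p$;
\item[(b)] if $p$ is inner, the pairs $x_vr$, $x_upr$, for the non-trivial paths $r$ of $Q$ with $pr$ permitted.
\end{enumerate}
Let $L$ be the span of all vectors of type (b). It is stable under multiplication by arrows. By \eqref{eq:XY}, $d(x_vr)$ is a sum over the segments ending at $v$, and only the segment to which $x_vr$ belongs can contribute. Therefore $d(x_vr)=x_upr$ for each pair in (b), and $L$ is an acyclic dg submodule.

By the same observation $dz_e=0$, since $z_e=x_up_e$ belongs to a segment starting at $u$. The formula for $dx_v$ is \eqref{eq:XY}. Finally, a non-zero product of $x_v$ or $z_e$ with an arrow is a vector of type (a) or (b), and those of type (a) are the ones listed.
\end{proof}

\begin{theorem}\label{thm:main}
For every $\eta\in\CA$, we have $\oK_{\bA}(\oX(\HR(\eta)))\cong\oY(\eta)$ in $\per\Lambda^!$. Equivalently, $\oK^{\bA}(\oY(\eta))\cong\oX(\HR(\eta))$ in $\per\Lambda$.
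\end{theorem}

\begin{proof}
Since $\oK_{\bA}$ preserves quasi-isomorphisms, we may replace $\oX(\HR(\eta))$ by the module $N$ of Lemma~\ref{lem:N}. We drop the brackets from the generators in Lemma~\ref{lem:K}. Then $\oK_{\bA}(N)$ is free on the $x_v$ and the $z_e$, with
\begin{equation}\label{eq:KN}
dx_v=\sum_{t(e)=v}z_e+\sum_{s(e)=v}\pm z_e\,a_e^*,\qquad
dz_e=\begin{cases}\pm z_{e^+}\,a_{e^+}^*&\text{if $t(e)$ is permitted,}\\0&\text{otherwise.}\end{cases}
\end{equation}
For $v\in\cY$, define an element $y'_v$ as follows. If $v$ is a source, put $y'_v=x_v$. If $v$ is permitted or a sink, put $y'_v=z_e$ for an edge $e$ ending at $v$, choosing either of the two edges at a sink. In all three cases, \eqref{eq:KN} reads
\begin{equation}\label{eq:dy}
dy'_u=\sum_{s(e)=u}\pm z_e\,a_e^*\qquad(u\in\cY).
\end{equation}

Let $C$ be the submodule generated by $x_v$ and $dx_v$, where $v$ runs over the sinks and the forbidden vertices. Modulo the radical of $\Lambda^!$, we have $dx_v\equiv\sum_{t(e)=v}z_e$. So these generators of $C$, together with the $y'_v$, form a basis of $\oK_{\bA}(N)$ modulo the radical. By Nakayama's lemma, they are again a free generating set. Thus $C$ is free on the pairs $x_v,dx_v$, and hence acyclic, while $\oK_{\bA}(N)/C$ is free on the $y'_v$.

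In this quotient, the definition of $y'_v$ and the relations $dx_v=0$ give
\[
z_e=\begin{cases}\pm y'_{t(e)}&\text{if $t(e)\in\cY$,}\\ \pm z_{e^+}\,a_{e^+}^*&\text{if $t(e)$ is forbidden.}\end{cases}
\]
Let $e$ be the first edge of a $\cY$-segment $q\colon u\to v$, and apply this rule repeatedly along $q$. We get $z_ea_e^*=\pm y'_vq^*$ if $q$ is inner, and $z_ea_e^*=0$ if $q$ is outer. So \eqref{eq:dy} becomes
\[
dy'_u=\sum_{q\colon u\to v}\pm y'_v\,q^*,
\]
summed over the inner $\cY$-segments starting at $u$. Up to signs, this is the differential \eqref{eq:XY} of $\oY(\eta)$. At a source $v$, we have $|y'_v|=|x_v|=|y_v|$ by Lemma~\ref{lem:walk}. Hence $\oK_{\bA}(N)/C\cong\oY(\eta)$ by Remark~\ref{rem:line}.
\end{proof}

\begin{example}
Let $Q$ be the quiver
\[
\xymatrix@R=1.3pc{1\ar[r]^{a_1}&2\ar[r]^{a_2}&3\ar[r]^{a_3}&4\ar[d]^{a_5}&5\ar[l]_{a_4}\\&&&6}
\]
with relations $a_2a_3$ and $a_4a_5$. Let $w$ run along the top row, with an outgoing edge to a leaf at each end. Then $1$ and $5$ are sources, $2$ is permitted, $3$ is forbidden and $4$ is a sink. The module $\oX(\HR(\eta))$ has $dx_3=x_1a_1a_2$ and $dx_4=x_3a_3+x_5a_4$. The submodule $L$ is spanned by $x_4a_5$ and $x_3a_3a_5$. Write $z_j$ for the generator attached to the edge labelled $a_j$. Up to signs, the differential of $\oK_{\bA}(N)$ is
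\[
dx_1=z_1a_1^*,\quad dz_1=z_2a_2^*,\quad dx_3=z_2+z_3a_3^*,\quad dx_4=z_3+z_4,\quad dx_5=z_4a_4^*.
\]
Cancel $x_3,dx_3,x_4,dx_4$, and rename $x_1,z_1,z_3,x_5$ as $y_1,y_2,y_4,y_5$. Up to signs, this leaves $dy_1=y_2a_1^*$, $dy_2=y_4a_3^*a_2^*$ and $dy_5=y_4a_4^*$, which is $\oY(\eta)$.
\end{example}

\subsection{The intersection formula}
For $\sigma,\sigma'\in\OA$ and $\rho\in\ZZ$, it is shown in \cite[Thm.~6.1]{QZZ} that
\begin{equation}\label{eq:QZZ}
\Int^\rho(\sigma,\sigma')=\dim\Hom_{\per\Lambda}(\oX(\sigma),\oX(\sigma')[\rho]).
\end{equation}
Here homotopic arcs are represented by parallel copies.

\begin{theorem}\label{thm:int}
For $\sigma\in\OA$, $\eta\in\CA$ and $\rho\in\ZZ$,
\[
\Int^\rho(\sigma,\eta)=\dim\Hom_{\per\Lambda}\bigl(\oX(\sigma),\oK^{\bA}(\oY(\eta))[\rho]\bigr).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and \eqref{eq:QZZ}, it suffices to show that $\Int^\rho(\sigma,\eta)=\Int^\rho(\sigma,\HR(\eta))$. We compare the two counts for each pair of lifts to the universal cover, keeping the same names for the lifts. Two lifts cross, exactly once, if and only if their endpoints alternate. So nothing changes during the half rotation unless an endpoint of $\eta$ arrives at an endpoint $M$ of $\sigma$.

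Suppose that exactly one endpoint does so. It arrives from the anticlockwise side of $\sigma$. Hence $\sigma$ and $\eta$ cross if and only if $\HR(\eta)$ leaves $M$ on the clockwise side of $\sigma$. In that case the crossing slides into $M$ and becomes an oriented intersection from $\sigma$ to $\HR(\eta)$. Its index is unchanged, because \eqref{eq:ind} gives $\Ind(\sigma,\eta)=\Ind(\sigma,\alpha)-\Ind(\eta,\alpha)$ for a small arc $\alpha$ around $M$ passing just beyond the crossing.

If both endpoints arrive at endpoints of $\sigma$, then $\sigma$ and $\eta$ cross. Sliding the crossing into one end gives two parallel copies. They have exactly one oriented intersection from $\sigma$ to $\HR(\eta)$, and it has the same index as the crossing.
\end{proof}

\end{document}
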